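\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vb}{\mathbf v}
\newcommand{\hb}{\mathbf h}
\newcommand{\qb}{\mathbf q}
\newcommand{\rb}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\newcommand{\U}{\mathcal U}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}

\title{OPTIMAL VELOCITY CONTROL OF A NONLOCAL CAHN--HILLIARD EQUATION:
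SQUARE INTEGRABLE CONTROLS AND SMOOTHNESS OF THE OPTIMAL FLOW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a tracking problem for the nonlocal convective Cahn--Hilliard equation with degenerate mobility and logarithmic potential, in which the control is the fluid velocity. Rocca and Sprekels obtained first-order optimality conditions for velocities that are bounded and weakly differentiable in space and time. We remove these requirements. For every initial concentration with values in $[0,1]$, the reduced cost is continuously differentiable on the space of all square integrable solenoidal fields, and the optimality conditions hold on any closed convex subset. Our main result concerns the problem without constraints, or with only a bound on the kinetic energy. Under mild assumptions on the kernel and the distributed target, every stationary control is H\"older continuous up to the lateral boundary. For a smooth target and the usual kernels it is infinitely differentiable. This holds in every dimension and without any smallness condition. As an application we obtain second-order optimality conditions in $L^2$ with no gap.
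\end{abstract}

\noindent{\bf Key words.} Optimal velocity control, nonlocal Cahn--Hilliard equation, optimality conditions, regularity of optimal controls, divergence-free drifts

\smallskip
\noindent{\bf AMS subject classifications.} 49K20, 49N60, 35B65, 35R09

\section{Introduction}

The subject of this paper is the steering of a phase separation process by an incompressible flow. The concentration $\vp\in[0,1]$ of one of two constituents follows the nonlocal Cahn--Hilliard equation of Giacomin and Lebowitz \cite{GL}, with a convective term added. In this model the degeneracy of the mobility cancels the singularity of the potential. For this reason weak solutions are unique; see \cite{GZ}, and \cite{FGR} for the convective case.

Control by the velocity was introduced for this equation by Rocca and Sprekels \cite{RS}. In three dimensions they proved the existence of optimal controls and first-order necessary conditions, for solenoidal velocities in a bounded subset of
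\begin{equation}\label{RSspace}
L^2(0,T;H^1_0(\Omega)^3)\cap L^\infty(Q)^3\cap H^1(0,T;L^3(\Omega)^3).
\end{equation}
Their initial datum lies in $H^2(\Omega)$, is separated from the pure phases, and satisfies a compatibility condition. They observe in \cite[Remark 5]{RS} that the time derivative in \eqref{RSspace} stands in the way of a pointwise description of the optimal control. For the companion model with constant mobility, Poiatti and Signori \cite{PS} dispensed with derivatives of the control, while keeping an $L^\infty$ bound and regular, separated initial data. Velocity control of a viscous local model is treated in \cite{CGS}, and control of the two-dimensional nonlocal Cahn--Hilliard/Navier--Stokes system in \cite{FRS,FGS,BDM}. Unconstrained $L^2$ velocities appear in the work of Glowinski, Song, Yuan and Yue \cite{GSYY} on a linear advection-reaction-diffusion equation, where the optimality system is derived by a formal perturbation analysis.

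Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded smooth domain with outer normal $\mathbf n$, and let $Q=\Omega\times(0,T)$. We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and
\[
L^2_\sigma=\Big\{\vb\in H^d:\ \int_\Omega\vb\cdot\nabla\eta=0\ \ \forall\eta\in V\Big\},\qquad \U=L^2(0,T;L^2_\sigma).
\]
The problem is the following.

\medskip\noindent{\bf (CP)} Minimize
\[
J(\vp,\vb)=\frac{\beta_1}2\int_Q|\vp-\vp_Q|^2+\frac{\beta_2}2\int_\Omega|\vp(T)-\vp_\Omega|^2+\frac{\beta_3}2\int_Q|\vb|^2
\]
over $\vb$ in a closed convex set $\Uad\subset\U$, subject to the state system
\begin{align}
&\vp_t+\vb\cdot\nabla\vp=\dive(m(\vp)\nabla\mu),\qquad \mu=f'(\vp)+w\quad\text{in }Q,\label{s1}\\
&w(x,t)=\int_\Omega k(|x-y|)(1-2\vp(y,t))\,dy\quad\text{in }Q,\label{s2}\\
&m(\vp)\nabla\mu\cdot\mathbf n=0\quad\text{on }\partial\Omega\times(0,T),\qquad \vp(0)=\vp_0.\label{s3}
\end{align}
Here $f(s)=s\log s+(1-s)\log(1-s)$ and $m(s)=c_0s(1-s)$. Rescaling time, we take $c_0=1$. As usual, $m(\vp)\nabla\mu$ is read as $\nabla\vp+m(\vp)\nabla w$, which is meaningful also in the pure phases.

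We first show that $\U$ itself can serve as the control space. The reduced cost is of class $C^1$ on $\U$ for every measurable $\vp_0$ with values in $[0,1]$. The necessary conditions of \cite{RS} therefore hold for every $\Uad$ (Theorem \ref{thm:first}). For constant box constraints they give a pointwise projection formula with a pressure (Corollary \ref{cor:box}).

This leaves the question whether the optimal flows are regular once no regularity is imposed on them. The linear theory cannot decide it. The space $L^2(Q)$ is supercritical for drifts, and solenoidal drifts in this space can produce discontinuous bounded solutions \cite{SVZ,Wu}. Our main result, Theorem \ref{thm:main}, gives a positive answer. If $\beta_3>0$ and $\Uad$ is the whole space or a ball about the origin, then every stationary control is H\"older continuous on $\overline\Omega\times(0,T)$, and smooth if $k$ and $\vp_Q$ are smooth. For this we assume that $\vp_Q$ is bounded and that $k$ satisfies a mild condition, which holds for all the kernels listed in \cite{RS}. Second-order conditions in the norm of $\U$ follow (Corollary \ref{cor:second}). We do not treat the constant mobility model of \cite{PS}.

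The key step is Theorem \ref{thm:reg}, which concerns bounded weak solutions of
\[
u_t+\PP(\sigma\nabla u)\cdot\nabla u=\Delta u+\dive F .
\]
Here $\PP$ is the orthogonal projection of $H^d$ onto $L^2_\sigma$, and $\sigma$, $F$ are only bounded and measurable. The nonlinearity is quadratic in $\nabla u$, but it has no pointwise bound by $|\nabla u|^2$, so the scalar theory of \cite{LSU} does not apply. We have not found this regularity theorem in the literature. Its proof draws on three known ideas. Cylinders moving with an averaged velocity were used by Caffarelli and Vasseur \cite{CV} and in \cite{Va,Ya}. The decay of small energies by comparison with a linear equation comes from partial regularity theory, as in \cite{GS}. Testing the logarithm of a solution with a Gaussian goes back to Nash \cite{Na}.

\paragraph{Plan of the paper.}
Section \ref{sec:state} treats the state system and a linear backward problem with velocities in $\U$. Section \ref{sec:control} contains the existence of optimal controls and the first-order conditions. Regularity and the second-order conditions are proved in Section \ref{sec:reg}.

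\medskip
We use the spaces
\[
\Y=C([0,T];H)\cap L^2(0,T;V),\qquad \W=H^1(0,T;V^*)\cap L^2(0,T;V)\cap L^\infty(Q)\subset\Y .
\]
An equation $z_t=\dive\qb+g$ on $\Omega$ always includes the no-flux condition: it means $\langle z_t,\eta\rangle+\int_\Omega\qb\cdot\nabla\eta=\int_\Omega g\eta$ for all $\eta\in V$ and a.e.\ $t$. Bounded fields are dense in $\U$. By truncation of $z$,
\begin{equation}\label{cancel}
\int_\Omega z\,\vb\cdot\nabla z=0\qquad\text{if }z\in V,\ \vb\in L^2_\sigma,\ z\vb\in H^d .
\end{equation}
Besides the classical elliptic and parabolic Schauder estimates, we need four known facts. In the last two, $A(y,s)$ is a measurable, symmetric, bounded and uniformly elliptic matrix, and the constants depend only on $d$ and the ellipticity bounds.

\smallskip\noindent{\bf (T1)} The projection $\PP$ is bounded on $L^q$ and $W^{1,q}$ for $1<q<\infty$, and on $C^s(\overline\Omega)$ for noninteger $s>0$. This is the regularity theory of the Neumann problem.

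\smallskip\noindent{\bf (T2)} (\cite{LSU,Li,BW}) Let $I$ be an interval of length at most $T$, let $2\le q<\infty$, and let $G,g\in L^q(\Omega\times I)$. The solution of $z_t=\dive(\nabla z+G)+g$ with zero initial value satisfies
\[
\|\nabla z\|_{L^q}\le C_q\big(\|G\|_{L^q}+|I|^{1/2}\|g\|_{L^q}\big).
\]
It belongs to $C^{\alpha,\alpha/2}(\overline{\Omega\times I})$ if $0<\alpha<1-(d+2)/q$, and to $W^{2,1}_q$ if $G=0$.

\smallskip\noindent{\bf (T3)} (De Giorgi--Nash; \cite[Ch.~III]{LSU}) Put $Z_\rho=B_\rho\times(-\rho^2,0)$, and let $U_s=\dive(A\nabla U+F)$ in $Z_1$ with $F$ bounded. Then $|U|$ exceeds its bound on the parabolic boundary by at most $C\|F\|_\infty$. There is $\alpha_0\in(0,1/2)$ such that, for $\rho\le3/4$,
\[
\big(\osc_{Z_\rho}U\big)^2+\rho^{-d}\int_{Z_\rho}|\nabla U|^2\le C\rho^{2\alpha_0}\Big(\int_{Z_1}|\nabla U|^2+\|F\|^2_\infty\Big).
\]
This is the H\"older estimate combined with the Poincar\'e and Caccioppoli inequalities.

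\smallskip\noindent{\bf (T4)} (Aronson \cite{Ar}) The fundamental solution $\Gamma(y,s)$ of $-\Gamma_s=\dive(A\nabla\Gamma)$ in $\RR^d$ with pole $(0,t)$ has unit mass. With $\tau=t-s>0$, it satisfies
\[
C^{-1}\tau^{-d/2}e^{-C|y|^2/\tau}\le\Gamma(y,s)\le C\tau^{-d/2}e^{-|y|^2/(C\tau)} .
\]
Caccioppoli's inequality on cylinders of radius comparable to $\sqrt\tau$ gives $\int_{t-2\tau}^{t-\tau}\int|\nabla\Gamma|\le C\sqrt\tau$. Hence $\int_{t-R^2}^t\int|\nabla\Gamma|\le CR$.

\section{Well-posedness of the state system}\label{sec:state}

We make two assumptions on the data.

\medskip\noindent{\bf (H1)} $\vp_0$ is measurable and $0\le\vp_0\le1$.

\smallskip\noindent{\bf (H2)} The operator $\G z=-2\nabla\int_\Omega k(|\cdot-y|)z(y)\,dy$ is bounded from $L^q(\Omega)$ to $L^q(\Omega)^d$ for every $q\in[1,\infty]$.

\medskip\noindent
Hypothesis (H2) is contained in (H7) of \cite{RS}, and it holds if $k(|\cdot|)\in W^{1,1}_{\rm loc}(\RR^d)$. Put $N(\vp)=m(\vp)\,\G(\vp-\frac12)=m(\vp)\nabla w$. For functions with values in $[0,1]$, (H2) gives
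\begin{equation}\label{N}
\|N(\vp)\|_{L^\infty}\le C,\qquad \|N(\vp_1)-N(\vp_2)\|_{L^2}\le C\|\vp_1-\vp_2\|_{L^2}.
\end{equation}
A solution of \eqref{s1}--\eqref{s3} is a function $\vp\in\W$ with $0\le\vp\le1$ such that
\begin{equation}\label{state}
\vp_t=\dive\big(\nabla\vp+N(\vp)-\vp\vb\big),\qquad\vp(0)=\vp_0 .
\end{equation}

\begin{proposition}\label{prop:state}
Assume {\rm(H1)} and {\rm(H2)}. For each $\vb\in\U$ there is a unique solution $\vp=\mathcal S(\vb)$. With $C$ independent of the velocities,
\begin{equation}\label{lip}
\|\mathcal S(\vb)\|_\Y\le C,\qquad\|\mathcal S(\vb_1)-\mathcal S(\vb_2)\|_\Y\le C\|\vb_1-\vb_2\|_\U .
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{state} with $\vp$ gives the first bound. If $\psi=\vp_1-\vp_2$ is the difference of two solutions, then \eqref{cancel} yields
\[
\frac12\frac d{dt}\|\psi\|_H^2+\|\nabla\psi\|_H^2=\int_\Omega\big(\vp_1(\vb_1-\vb_2)-N(\vp_1)+N(\vp_2)\big)\cdot\nabla\psi .
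\]
Since $|\vp_1|\le1$, the second bound and uniqueness follow from \eqref{N} and Gronwall's lemma.

For existence, let $\vb$ first be bounded, and replace $N(\vp)$ by $N(\max\{0,\min\{\vp,1\}\})$. The lower-order part of the flux is then globally Lipschitz from $H$ to $H^d$, so the contraction principle gives a solution in $H^1(0,T;V^*)\cap L^2(0,T;V)$. The modified term vanishes where $\vp\notin(0,1)$. Testing with $(\vp-1)^+$ and $\vp^-$ therefore shows that $0\le\vp\le1$. For general $\vb$, take bounded $\vb_n\to\vb$ in $\U$. By \eqref{lip} the states converge in $\Y$. Their fluxes then converge in $L^2(Q)^d$, and the limit is a solution.
\end{proof}

The adjoint state need not be bounded, so its equation requires some care. Given $\vb\in\U$, $g\in L^2(Q)$ and $p_T\in H$, we say that $p\in\Y$ solves
\begin{equation}\label{back}
-p_t-\Delta p-\vb\cdot\nabla p=g,\qquad\partial_{\mathbf n}p=0,\qquad p(T)=p_T,
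\end{equation}
if, for all $\eta\in\W$ with $\eta(0)=0$,
\begin{equation}\label{backweak}
\int_0^T\langle\eta_t,p\rangle+\int_Q(\nabla\eta-\eta\vb)\cdot\nabla p=\int_Qg\eta+\int_\Omega p_T\,\eta(T).
\end{equation}
Uniqueness of finite energy solutions for solenoidal $L^2$ drifts is a known phenomenon; see, e.g., \cite{BCC}. We need it in the following form.

\begin{lemma}\label{lem:back}
Problem \eqref{back} has a unique solution $p\in\Y$, which depends continuously on $(\vb,g,p_T)\in\U\times L^2(Q)\times H$. It satisfies $p(T)=p_T$. For $z=p$ and for $z=(p-\kappa)^+$, $\kappa\in\RR$,
\begin{equation}\label{energy}
-\frac12\frac d{dt}\|z\|_H^2+\|\nabla z\|_H^2=\int_\Omega gz .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $\vb$ there is a classical variational solution $p=L_\vb(g,p_T)$, and it satisfies \eqref{energy}. Thus the operators $L_\vb:L^2(Q)\times H\to\Y$ are bounded uniformly in $\vb$. For bounded data the maximum principle gives $\|p\|_\infty\le\|p_T\|_\infty+T\|g\|_\infty$. The proof of \eqref{lip} then shows that
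\[
\|(L_{\vb_1}-L_{\vb_2})(g,p_T)\|_\Y\le C\big(\|p_T\|_\infty+\|g\|_\infty\big)\|\vb_1-\vb_2\|_\U .
\]
Bounded data and bounded velocities are dense. Hence $L_\vb$ extends to a uniformly bounded and strongly continuous family indexed by $\vb\in\U$. Both \eqref{backweak} and \eqref{energy} pass to the limit.

For uniqueness, let $p$ solve \eqref{backweak} with zero data, and let $\phi\in L^\infty(Q)$. The same construction, forward in time, gives a bounded solution of $\eta_t=\dive(\nabla\eta-\eta\vb)+\phi$ with $\eta(0)=0$. It lies in $\W$, and inserting it in \eqref{backweak} gives $\int_Q\phi p=0$.
\end{proof}

\section{Optimal control}\label{sec:control}

From now on we also assume:

\medskip\noindent{\bf (H3)} $\beta_1,\beta_2,\beta_3\ge0$, $\vp_Q\in L^2(Q)$, $\vp_\Omega\in H$, and $\Uad\subset\U$ is nonempty, closed and convex.

\medskip\noindent
The reduced cost is $j(\vb)=J(\mathcal S(\vb),\vb)$.

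\begin{theorem}
Assume {\rm(H1)--(H3)}. If $\beta_3>0$ or $\Uad$ is bounded, then {\bf(CP)} has a solution.
\end{theorem}

\begin{proof}
A minimizing sequence is bounded, so we may assume that $\vb_n\rightharpoonup\bar\vb\in\Uad$. By \eqref{state} and \eqref{lip}, the states $\vp_n$ are bounded in $\W$. Along a subsequence they converge to some $\bar\vp$ weakly in $H^1(0,T;V^*)\cap L^2(0,T;V)$ and, by the Aubin--Lions lemma, a.e.\ in $Q$. Then $\vp_n\vb_n\rightharpoonup\bar\vp\bar\vb$ in $L^2(Q)^d$, whence $\bar\vp=\mathcal S(\bar\vb)$. Also $\vp_n(T)\rightharpoonup\bar\vp(T)$ in $H$. Weak lower semicontinuity of $J$ finishes the proof.
\end{proof}

\paragraph{The adjoint system.}
Let $\vb\in\U$ and $\vp=\mathcal S(\vb)$, and let $\G^*:H^d\to H$ be the adjoint of $\G$. Define
\[
\B\qb=m'(\vp)\nabla w\cdot\qb+\G^*(m(\vp)\qb).
\]
For $1<q<\infty$ this operator is bounded from $L^q(\Omega)^d$ to $L^q(\Omega)$, uniformly in $t$ and $\vb$. The adjoint system, understood in the sense of \eqref{backweak}, is
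\begin{equation}\label{adj}
-p_t-\Delta p-\vb\cdot\nabla p=\beta_1(\vp-\vp_Q)-\B\nabla p,\qquad\partial_{\mathbf n}p=0,\qquad p(T)=\beta_2(\vp(T)-\vp_\Omega).
\end{equation}

\begin{proposition}\label{prop:adj}
Assume {\rm(H1)--(H3)}. Problem \eqref{adj} has a unique solution $p\in\Y$, and the map $\vb\mapsto p$ is continuous from $\U$ to $\Y$.
\end{proposition}

\begin{proof}
Multiplying \eqref{energy} by $e^{2\lambda t}$, $\lambda>0$, we see that a solution of \eqref{back} with $p_T=0$ satisfies
\[
\|e^{\lambda t}\nabla p\|_{L^2(Q)}^2\le(4\lambda)^{-1}\|e^{\lambda t}g\|^2_{L^2(Q)} .
\]
Consider the map that sends $\qb\in L^2(Q)^d$ to $\nabla p$, where $p$ solves \eqref{adj} with $\B\qb$ in place of $\B\nabla p$. For large $\lambda$ it is a contraction in the weighted norm, uniformly in $\vb$. For fixed $\qb$ it is continuous in $\vb$, by \eqref{lip}, dominated convergence and Lemma \ref{lem:back}. Its fixed point is therefore continuous in $\vb$, and so is $p$.
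\end{proof}

\paragraph{Differentiability of the cost and first-order conditions.}
We expand $j$ directly, without differentiating $\mathcal S$.

\begin{theorem}\label{thm:first}
Assume {\rm(H1)--(H3)}. Then $j$ is continuously Fr\'echet differentiable on $\U$, with gradient $\beta_3\vb+\PP(\vp\nabla p)$. Every locally optimal control $\bar\vb$, with state $\bar\vp$ and adjoint state $p$, satisfies
\begin{equation}\label{VI}
\int_Q(\beta_3\bar\vb+\bar\vp\nabla p)\cdot(\vb-\bar\vb)\ge0\qquad\forall\,\vb\in\Uad .
\end{equation}
If $\beta_3>0$, then $\bar\vb$ is the $L^2(Q)^d$-projection of $-\beta_3^{-1}\bar\vp\nabla p$ onto $\Uad$.
\end{theorem}

\begin{proof}
For $\hb\in\U$ put
\[
\psi=\mathcal S(\vb+\hb)-\vp,\qquad\rb=\hb+\psi\nabla w-(m'(\vp)-\psi)\G\psi .
\]
Then $|\psi|\le1$ and $\|\psi\|_\Y+\|\rb\|_{L^2(Q)}\le C\|\hb\|_\U$. Since $m(\vp+\psi)=m(\vp)+m'(\vp)\psi-\psi^2$, subtracting the two state equations gives
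\begin{equation}\label{diff}
\psi_t=\dive\big(\nabla\psi+m'(\vp)\psi\nabla w+m(\vp)\G\psi-\psi\vb-\vp\hb-\psi\rb\big),\qquad\psi(0)=0 .
\end{equation}
We test \eqref{diff} with $p$ and \eqref{adj} with $\psi\in\W$. Comparing the results, we get
\[
\beta_1\int_Q(\vp-\vp_Q)\psi+\beta_2\int_\Omega(\vp(T)-\vp_\Omega)\psi(T)=\int_Q(\vp\hb+\psi\rb)\cdot\nabla p .
\]
This yields the exact identity
\begin{equation}\label{expand}
\begin{split}
j(\vb+\hb)-j(\vb)={}&\int_Q(\beta_3\vb+\vp\nabla p)\cdot\hb+\int_Q\psi\,\rb\cdot\nabla p\\
&+\frac{\beta_1}2\|\psi\|^2_{L^2(Q)}+\frac{\beta_2}2\|\psi(T)\|_H^2+\frac{\beta_3}2\|\hb\|_\U^2 .
\end{split}
\end{equation}
The last line is $O(\|\hb\|_\U^2)$. The second integral is at most $C\|\hb\|_\U\|\psi\nabla p\|_{L^2(Q)}$ in absolute value. As $\hb\to0$, the bounded function $\psi$ tends to zero in measure, so $\|\psi\nabla p\|_{L^2(Q)}\to0$. This proves differentiability. The gradient is continuous by Propositions \ref{prop:state} and \ref{prop:adj} and dominated convergence. The remaining assertions follow from the convexity of $\Uad$.
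\end{proof}

We call $\bar\vb\in\Uad$ \emph{stationary} if it satisfies \eqref{VI}.

\begin{remark}
The admissible set of \cite{RS} is closed and convex in $\U$, and the states there are solutions in our sense. Theorem \ref{thm:first} therefore contains the necessary conditions of that paper. For bounded controls the term with $p$ in \eqref{VI} equals $-\int_Qp\nabla\bar\vp\cdot(\vb-\bar\vb)$. The arXiv version of \cite{RS} prints this term, and the term with $m'$ in \eqref{adj}, with the opposite sign. Our signs are those dictated by \eqref{diff}.
\end{remark}

For box constraints the projection can be written pointwise, once a pressure is included. For $\pi\in BV(\Omega)$, let $\nabla^a\pi$ be the density of the absolutely continuous part of $D\pi$.

\begin{corollary}\label{cor:box}
Assume {\rm(H1)--(H3)} and $\beta_3>0$. Let $\Uad$ consist of the fields in $\U$ with values in $K=\prod_i[a_i,b_i]$, where $a_i<0<b_i$. If $\bar\vb$ is stationary, then for a.e.\ $t$ there is $\pi\in BV(\Omega)$ such that
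\[
\bar v_i(\cdot,t)=\max\big\{a_i,\min\{b_i,\,-\beta_3^{-1}(\bar\vp\,\partial_ip)(\cdot,t)-(\nabla^a\pi)_i\}\big\}\quad\text{a.e.\ in }\Omega,\quad1\le i\le d .
\]
\end{corollary}

\begin{proof}
We use convex duality and the pairing of Anzellotti \cite{An}. The constraints act separately at each time. So, for a.e.\ fixed $t$, the field $\bar\vb$ maximizes $\int_\Omega\qb\cdot\vb$ among $K$-valued $\vb\in L^2_\sigma$, where $\qb=-\beta_3^{-1}\bar\vp\nabla p-\bar\vb$. Let $h_K$ be the support function of $K$. The $K$-valued fields form a weakly compact convex subset of $H^d$, and the minimax theorem gives
\[
\inf_{\pi\in V}\int_\Omega h_K(\qb-\nabla\pi)=\int_\Omega\qb\cdot\bar\vb .
\]
Since $h_K\ge c|\cdot|$ with $c>0$, some minimizing sequence $\pi_n$ with zero mean converges in $L^1$ to a function $\pi\in BV(\Omega)$. The nonnegative functions $h_K(\qb-\nabla\pi_n)-(\qb-\nabla\pi_n)\cdot\bar\vb$ tend to zero in $L^1$. Multiply them by $0\le\zeta\in C_c^\infty(\Omega)$ and integrate by parts. Lower semicontinuity \cite[Thm.~2.38]{AFP} gives, for every constant $c$,
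\[
\int_\Omega\zeta\,h_K(\qb-\nabla^a\pi)\le\int_\Omega\zeta\,\qb\cdot\bar\vb+\int_\Omega(\pi-c)\,\bar\vb\cdot\nabla\zeta .
\]
Almost every $x$ is a Lebesgue point of $\qb$, $\bar\vb$ and $\nabla^a\pi$ at which $\pi$ is differentiable in the $L^1$ sense \cite[Thm.~3.83]{AFP}. Take $c=\pi(x)$, and let $\zeta$ be a mollifier concentrating at $x$. Since $\bar\vb$ is bounded, we obtain $h_K(\qb-\nabla^a\pi)\le(\qb-\nabla^a\pi)\cdot\bar\vb$ at $x$. Thus $\qb-\nabla^a\pi$ lies in the normal cone of $K$ at $\bar\vb(x)$, which is the assertion.
\end{proof}

\section{Regularity of optimal controls}\label{sec:reg}

If $\Uad=\U$ and $p$ is bounded, then \eqref{VI} reads $\beta_3\bar\vb=\PP(p\nabla\bar\vp)$. We begin with the equation obtained by inserting a relation of this form into \eqref{state}.

\begin{theorem}\label{thm:reg}
Let $I$ be a bounded open interval, $\sigma\in L^\infty(\Omega\times I)$ and $F\in L^\infty(\Omega\times I)^d$. Let $u\in H^1(I;V^*)\cap L^2(I;V)$ be a bounded solution of
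\begin{equation}\label{feedback}
u_t=\dive(\nabla u+F-u\vb),\qquad\vb=\PP(\sigma\nabla u).
\end{equation}
Then, for every compact interval $I'\subset I$, we have $u\in C^{\alpha,\alpha/2}(\overline\Omega\times I')$ for all $\alpha<1$, and $\nabla u,\vb\in L^q(\Omega\times I')^d$ for all $q<\infty$.
\end{theorem}

The main task is to show that $u$ is continuous at a given point $z_0=(x_0,t_0)\in\overline\Omega\times I$. This takes four lemmas. After multiplying $u$, $F$ and $\sigma$ by constants, we may assume that $|u|\le1$.

\paragraph{Local coordinates.}
After a rigid motion and a parabolic dilation, $x_0=0$. If $x_0\in\Omega$, we may assume that $B_4\subset\Omega$, and we let $\Phi$ be the identity. If $x_0\in\partial\Omega$, we may assume that $\Omega$ coincides with $\{x_d>\gamma(x')\}$ in a large neighborhood of $0$, with $\gamma$ smooth, and we put
\[
\Phi(y)=(y',|y_d|+\gamma(y')),\qquad y\in B_3 .
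\]
In both cases $|\det D\Phi|=1$. We write again $u$, $\vb$, $F$ for $u\circ\Phi$, $(D\Phi)^{-1}\vb\circ\Phi$, $(D\Phi)^{-1}F\circ\Phi$. With $A=(D\Phi)^{-1}(D\Phi)^{-\top}$ we have, in the sense of distributions,
\begin{equation}\label{local}
u_s=\dive(A\nabla u+F-u\vb),\qquad\dive\vb=0\qquad\text{in }B_3\times I .
\end{equation}
In the boundary case, this follows for a test function $\eta$ by using in \eqref{feedback} the function that takes the value $\eta(y',y_d)+\eta(y',-y_d)$ at $\Phi(y)$.

The form of \eqref{local} is preserved in a frame moving along a path $X(s)$ of class $H^1$, with $\vb$ replaced by $\vb-\dot X$. The flux remains in $L^2$, because $u$ is bounded. The usual chain rules are therefore valid in every such frame.

We use the weights
\[
\omega_r(y)=\frac r{(r+|y|)^{d+1}} .
\]
Their integral over $\RR^d$ is finite and independent of $r$, and
\begin{equation}\label{weight}
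|\nabla\omega_r|\le\frac Cr\,\omega_r,\qquad\omega_r(y-x_1)\le\Big(1+\frac{|x_1-x_2|}r\Big)^{d+1}\omega_r(y-x_2).
\end{equation}
Let $a(s)=\|\nabla u(s)\|^2_{L^2(\Omega)}$, computed in the original variables, so that $a\in L^1(I)$. For $x\in\overline B_1$ and $r\le1/4$, let $\vb_r(x,s)$ be the spatial mollification of $\vb$ with a standard mollifier supported in $B_r$. Put
\[
e_r(x,s)=\int_{B_3}\omega_r(y-x)|\nabla u(y,s)|^2\,dy+r\,a(s)+1 .
\]
The constants $C$ below may depend on the chart, on $\|\sigma\|_\infty$, $\|F\|_\infty$ and $\|a\|_{L^1}$, but not on points or radii.

\paragraph{Energy bounds along the mollified flow.}
The tail of $\omega_r$ is heavy enough to absorb the nonlocality of $\PP$, provided that a constant vector is subtracted.

\begin{lemma}\label{lem:weight}
For a.e.\ $s$, all $x\in\overline B_1$ and all $r\le1/4$,
\begin{equation}\label{CZ}
\int_{B_3}\omega_r(y-x)|\vb(y,s)-\vb_r(x,s)|^2\,dy+r|\vb_r(x,s)|^2\le C\,e_r(x,s).
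\end{equation}
\end{lemma}

\begin{proof}
The operator $\T\qb=(D\Phi)^{-1}(\PP\qb)\circ\Phi$ is bounded from $H^d$ to $L^2(B_3)^d$. Suppose that $\qb$ vanishes on $\Phi(B_R(x))$, where $R\le1$. On this set $\PP\qb$ is the gradient of a harmonic function with zero Neumann data on $\partial\Omega$. Local elliptic estimates give
\begin{equation}\label{far}
|\T\qb|+R\,|\nabla\T\qb|\le CR^{-d/2}\|\qb\|_{L^2(\Omega)}\qquad\text{in }B_{R/2}(x).
\end{equation}
In the boundary case there is no jump across $\{y_d=0\}$. Indeed, with $\bb=(\PP\qb)\circ\Phi$ we have $\T\qb=(\bb',\operatorname{sign}(y_d)(b_d-\nabla\gamma\cdot\bb'))$, and the last component vanishes for $y_d=0$ because $\PP\qb$ is tangential.

Let $R_l=2^lr$, and let $n$ be the largest integer with $R_n\le1$. Put $S_{-1}=\emptyset$, $S_l=\Phi(B_{R_l}(x))$ for $0\le l\le n$, and $S_{n+1}=\Omega$. Let $\qb_l$ be the original field $\sigma\nabla u$ multiplied by the indicator of $S_l\setminus S_{l-1}$, and let $G_l=R_l^{-d/2}\|\qb_l\|_{L^2}$. Then
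\[
\vb=\sum_{l=0}^{n+1}\T\qb_l,\qquad\sum_{l=0}^{n+1}2^{-l}G_l^2\le C\,e_r(x,s).
\]
Let $\mathbf c_l$ be the mollification of $\T\qb_l$ at $x$. We have $|\mathbf c_l|\le CG_l$, by the $L^2$ bound if $l\le1$ and by \eqref{far} if $l\ge2$. For all $i\ge0$,
\[
R_i^{-d/2}\|\T\qb_l-\mathbf c_l\|_{L^2(B_{R_i}(x)\cap B_3)}\le C\min\{1,2^{i-l}\}\,G_l .
\]
This follows from \eqref{far} if $i\le l-2$, and from the $L^2$ bound otherwise. Now $\omega_r\le C\sum_{i\ge0}2^{-i}R_i^{-d}\mathbf 1_{B_{R_i}}$. By Young's inequality for sequences, the integral in \eqref{CZ} is therefore at most
\[
C\sum_i\Big(\sum_l2^{-|i-l|/2}\,2^{-l/2}G_l\Big)^2\le C\sum_l2^{-l}G_l^2 .
\]
The bound for $r|\vb_r|^2$ follows, since $r\le C\omega_r(\cdot-x)$ on $B_3$ and $\|\vb(s)\|^2_{L^2(B_3)}\le Ca(s)$.
\end{proof}

Let $z=(x,t)$, where $|x|\le1/2$ and $t$ lies in a fixed compact neighborhood of $t_0$ in $I$. Write $I_r=(t-r^2,t)$, and let $X_r$ solve
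\[
\dot X_r(s)=\vb_r(X_r(s),s),\qquad X_r(t)=x .
\]
For fixed $r$ we have $|\vb_r|+|\nabla\vb_r|\le C_r\,a(s)^{1/2}$. So this problem is uniquely solvable while $X_r$ stays in $B_1$, and the solution depends continuously on $z$. Define
\[
E(z,r)=\int_{I_r}e_r(X_r(s),s)\,ds,\qquad
M(z,r,c)=\int_{B_3}\omega_r\big(y-X_r(t-r^2)\big)\,|u(y,t-r^2)-c|^2\,dy .
\]

\begin{lemma}\label{lem:energy}
There is $r_*>0$ such that, for $r\le r_*$, the path $X_r$ exists on $\overline{I_r}$ and satisfies $|X_r-x|\le Cr^{1/2}$. For $|c|\le2$,
\begin{equation}\label{cacc}
E(z,r)\le C_1\big(M(z,r,c)+r\big)\le C .
\end{equation}
If $\theta=2^{-n}$ with $n\ge1$, then
\begin{equation}\label{paths}
|X_{\theta r}-X_r|\le Cn\,\theta r\qquad\text{on }I_{\theta r}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$. While $X_r\in B_1$, put
\[
\phi=\zeta\,\omega_r(\cdot-X_r),\qquad D(s)=\int(u-c)^2\phi,\qquad e(s)=e_r(X_r(s),s).
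\]
Testing \eqref{local} with $(u-c)\phi$ gives
\[
\frac12D'=-\int(A\nabla u+F)\cdot\nabla\big((u-c)\phi\big)+\frac12\int(u-c)^2\big(\zeta(\vb-\dot X_r)\cdot\nabla\omega_r+\omega_r\vb\cdot\nabla\zeta\big).
\]
By \eqref{weight}, \eqref{CZ} and $|u-c|\le3$, the terms with $\nabla\omega_r$ are bounded by $Cr^{-1}e^{1/2}D^{1/2}$. Outside $B_2$ we have $\omega_r(\cdot-X_r)\le r$. Hence the terms with $\nabla\zeta$ are bounded by $Cr(1+a)$, and $\int\phi|\nabla u|^2\ge e-C(1+ra)$. Finally, $\int\phi|F||\nabla u|\le Ce^{1/2}$. Young's inequality gives
\[
D'+C^{-1}e\le Cr^{-2}D+C(1+ra).
\]
By Gronwall's lemma, $\int_{s_0}^te\le C(D(s_0)+r)\le C$ on every interval $(s_0,t)\subset I_r$ on which $X_r$ stays in $B_1$. There \eqref{CZ} gives $|X_r-x|\le Cr^{-1/2}\int_{s_0}^te^{1/2}\le Cr^{1/2}$. For small $r$ the path thus never reaches $\partial B_1$, and \eqref{cacc} follows.

Next we compare paths. For an $H^1$ path $X$ in $\overline B_1$, put $d_X(s)=\int_{B_3}\omega_r(y-X)|\vb-\dot X|^2dy$. We claim that
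\begin{equation}\label{compare}
X(t)=Y(t),\quad\int_{I_r}(d_X+d_Y)\le K\quad\Longrightarrow\quad|X(s)-Y(s)|\le C_K(t-s)^{1/2}\ \text{ on }I_r .
\end{equation}
Let $\ell=r+|X-Y|$. On $B_{\ell/2}(X)\subset B_3$ both weights are at least $C^{-1}r\ell^{-d-1}$. Integrating $|\dot X-\dot Y|^2\le2|\vb-\dot X|^2+2|\vb-\dot Y|^2$ over this ball gives $|\dot X-\dot Y|^2\le C(\ell/r)(d_X+d_Y)$. Therefore $S=\max_{[s,t]}|X-Y|$ satisfies $S^2\le CK(1+S/r)(t-s)$. Since $t-s\le r^2$, this proves \eqref{compare}.

By \eqref{CZ}, \eqref{cacc} and $\omega_\rho\le C\omega_{2\rho}$, we may apply \eqref{compare} at radius $\rho$ to $X_\rho$ and $X_{2\rho}$. Summing over $\rho=\theta r,2\theta r,\dots,r/2$ gives \eqref{paths}.
\end{proof}

Call $z$ \emph{good} if it is a Lebesgue point of $u$ with respect to parabolic cylinders and
\begin{equation}\label{good}
\sum_{r=2^{-n}\le r_*}\ \int_{I_r}\Big(e_r(x,s)+\int_{B_3}\omega_r(y-x)|\vb(y,s)|^2dy\Big)ds<\infty .
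\end{equation}
The integral of each summand with respect to $z$ is at most $Cr^2$, so almost every point is good. At a good point we may apply \eqref{compare} to $X_r$ and the constant path $x$, with a fixed $K$, once the dyadic radius $r$ is small enough. Together with \eqref{weight}, this gives
\begin{equation}\label{good2}
|X_r-x|\le Cr\ \text{ on }I_r\ \text{ for all small dyadic }r,\qquad\lim_{n\to\infty}E(z,2^{-n})=0 .
\end{equation}

\paragraph{Decay of small energies.}
The next lemma passes information from large scales to small ones.

\begin{lemma}\label{lem:decay}
There are $\theta=2^{-n}$ and $\ve_0>0$ such that, for $r\le r_*$, the inequality $E(z,r)\le\ve_0$ implies $E(z,\theta r)\le\frac12E(z,r)$.
\end{lemma}

\begin{proof}
Let $E=E(z,r)\le1$. We use the variables $(y,s)\in Z_1$ that correspond to the point $(X_r(t+r^2s)+ry,\,t+r^2s)$. Then \eqref{local} holds in $Z_1$ with drift $\bb=r(\vb-\dot X_r)$ and forcing $rF$. By \eqref{CZ} and $E\ge r^2$,
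\[
\int_{Z_1}\big(|\nabla u|^2+|\bb|^2\big)+\|rF\|_\infty^2\le CE .
\]
Let $U$ solve $U_s=\dive(A\nabla U+rF)$ in $Z_1$, with $U=u$ on the parabolic boundary. By (T3), the difference $\eta=u-U$ satisfies $|\eta|\le C$. Its equation is
\begin{equation}\label{eta}
\eta_s-\dive(A\nabla\eta)=-\bb\cdot\nabla u ,
\end{equation}
and the right-hand side has $L^1$ norm at most $CE$. Testing with $\eta$, and with Lipschitz approximations of $\operatorname{sign}\eta$, we find
\[
\int_{Z_1}|\nabla\eta|^2+\sup_s\|\eta(s)\|_{L^1(B_1)}\le CE .
\]
Put $\nu=1/(d+2)$. Nash's inequality $\|\eta\|_{L^2}^2\le C\|\nabla\eta\|_{L^2}^{2d\nu}\|\eta\|_{L^1}^{4\nu}$, integrated in time, gives $\int_{Z_1}\eta^2\le CE^{1+2\nu}$. Moreover $\int_{Z_1}|\nabla U|^2\le CE$. By (T3) there is a constant $c$ with $|U-c|^2\le CE$ in $Z_{3/4}$.

Now write the right-hand side of \eqref{eta} as $-\bb\cdot\nabla\eta-\dive((U-c)\bb)$. Test with $\zeta^2\eta$, where $\zeta$ is a parabolic cutoff between $Z_{1/2}$ and $Z_{3/4}$. Since $\dive\bb=0$ and $\eta^2\le C|\eta|$, we obtain
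\[
\int_{Z_{1/2}}|\nabla\eta|^2\le C\int_{Z_{3/4}}\big(\eta^2+|\bb|\eta^2+|\bb|^2|U-c|^2\big)\le CE^{1+\nu}.
\]
Together with (T3), this shows that
\begin{equation}\label{inner}
\int_{Z_\rho}|\nabla u|^2\le C\big(\rho^{d+2\alpha_0}+E^\nu\big)E\qquad\text{for }\rho\le1/2 .
\end{equation}

We return to the previous variables and estimate $E(z,\theta r)$. By \eqref{paths} and \eqref{weight}, we may center the weight at $X_r$ instead of $X_{\theta r}$, at the cost of a factor $Cn^{d+1}$. On $\{|y-X_r|\ge r/2\}$ we have $\omega_{\theta r}\le C\theta\omega_r$. This region and the terms $\theta ra+1$ thus contribute at most $C\theta E$. On the remaining region we use \eqref{inner} for $\rho=\theta,2\theta,\dots,1/2$. As $2\alpha_0<1$, the result is
\[
E(z,\theta r)\le Cn^{d+1}\Big(\theta+\sum_\rho\frac\theta{\rho^{d+1}}\big(\rho^{d+2\alpha_0}+E^\nu\big)\Big)E\le Cn^{d+1}\big(\theta^{2\alpha_0}+\theta^{-d}E^\nu\big)E .
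\]
It remains to choose first $n$ large and then $\ve_0$ small.
\end{proof}

From now on $\theta$ and $\ve_0$ are fixed, and constants may depend on them.

\paragraph{Propagation from an almost minimal point.}
The last lemma passes information in the opposite direction. If $u$ is close to its infimum at one good point, then it is close to it on average at a fixed scale.

\begin{lemma}\label{lem:log}
For each $\ve>0$ there is $\delta\in(0,1)$ with the following property. For each open neighborhood $\mathcal N$ of $z_0$ there are a neighborhood $\mathcal N'$ of $z_0$ and a dyadic radius $r_0\le r_*$ such that
\[
M(z,r_0,c)\le\ve
\]
whenever $|c|\le2$, $u\ge c$ a.e.\ in $\mathcal N$, and $z\in\mathcal N'$ is a good point with $u(z)\le c+\delta$.
\end{lemma}

\begin{proof}
We may assume that $C_1\ve\le\ve_0/2$, and we require $C_1r_0\le\ve_0/2$. Put $r_l=\theta^lr_0$. It suffices to prove, for every $i\ge0$, that
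\begin{equation}\label{step}
E(z,r_{i+1})\le\ve_0\quad\Longrightarrow\quad M(z,r_i,c)\le\ve .
\end{equation}
Indeed, the premise holds for large $i$ by \eqref{good2}, and the conclusion implies $E(z,r_i)\le\ve_0$ by \eqref{cacc}. Downward induction then reaches $i=0$.

Assume the premise and put $R=r_i$. By Lemma \ref{lem:decay} and \eqref{cacc},
\begin{equation}\label{dini}
\sum_{l\ge i}E(z,r_l)\le C .
\end{equation}

\emph{Step 1: one frame for all scales.} Take $n>i$ so large that the first part of \eqref{good2} holds for $r_n$, and that the terms of \eqref{good} with $r\le r_n$ sum to at most $1$. Put $J_l=I_{r_l}\setminus I_{r_{l+1}}$. Define a path $Y$ on $\overline{I_R}$ by
\[
Y(t)=x,\qquad\dot Y=0\ \text{ on }I_{r_n},\qquad\dot Y=\dot X_{r_l}\ \text{ on }J_l\quad(i\le l<n).
\]
On $J_l$ the distance $|Y-X_{r_l}|$ is a constant $d_l$. By \eqref{paths} and \eqref{good2} we have $d_{n-1}\le Cr_{n-1}$ and $d_l\le d_{l+1}+Cr_l$. Hence
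\begin{equation}\label{Y}
|Y-X_{r_l}|\le Cr_l\quad\text{on }J_l\quad(i\le l<n),\qquad|Y-x|\le Cr_0^{1/2}\quad\text{on }I_R .
\end{equation}
Choose $\varrho\in(0,1/2)$ and $\mathcal N'$, depending only on $\mathcal N$, such that for small $r_0$ we have $(Y(s)+y,s)\in\mathcal N$ whenever $|y|\le2\varrho$ and $s\in\overline{I_R}$.

We now work in the frame moving with $Y$, where the drift is $\bb=\vb-\dot Y$. Extend $A$ by the identity outside $B_{2\varrho}$, and let $\Gamma$ be as in (T4). For $s\in J_l$ we have $\Gamma(\cdot,s)\le C\omega_{r_l}$. Using \eqref{weight}, \eqref{Y}, \eqref{CZ} and \eqref{dini} for $l<n$, and the choice of $n$ for $l\ge n$, we obtain
\begin{equation}\label{kato}
\int_{I_R}\int_{B_{2\varrho}}\Gamma\,|\bb|^2\le C .
\end{equation}

\emph{Step 2: the logarithm.} In $B_{2\varrho}\times I_R$ put
\[
\Psi=\log\Big(1+\frac{u-c}\delta\Big)\ge0,\qquad\widetilde F=\frac F{\delta+u-c}.
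\]
By the chain rule,
\[
\Psi_s=\dive(A\nabla\Psi+\widetilde F)+(A\nabla\Psi+\widetilde F-\bb)\cdot\nabla\Psi .
\]
Let $\zeta\in C_c^\infty(B_{2\varrho})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_\varrho$. Then $\Theta=\zeta^2\Psi$ solves $\Theta_s=\dive(A\nabla\Theta+G)+g$ in $\RR^d\times I_R$, where
\[
G=\zeta^2\widetilde F-\Psi A\nabla\zeta^2,\qquad
g=\zeta^2(A\nabla\Psi+\widetilde F-\bb)\cdot\nabla\Psi-2\zeta(A\nabla\Psi+\widetilde F)\cdot\nabla\zeta .
\]
We have $g\in L^1$ and $|G|\le C_{\delta,\varrho}$. Ellipticity and Young's inequality give
\[
g\ge-C\zeta^2|\bb|^2-C_{\delta,\varrho}.
\]
Here and below, constants without the subscripts $\delta,\varrho$ are independent of these two parameters.

Away from its pole $\Gamma$ is a bounded energy solution, and $\Theta$ is bounded. Mollification in time therefore justifies the identity
\[
\frac d{ds}\int\Gamma\Theta=\int(\Gamma g-G\cdot\nabla\Gamma),\qquad s\in I_R .
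\]
Since $Y=x$ near $s=t$ and $z$ is a Lebesgue point, the mean of $\int\Gamma\Theta\,dy$ over $s\in(t-2\tau,t-\tau)$ tends to $\log(1+(u(z)-c)/\delta)\le\log2$ as $\tau\to0$. We integrate the identity and use \eqref{kato} and (T4). If $r_0$ is small in terms of $\delta$ and $\varrho$, this gives
\begin{equation}\label{logbound}
\int(\Gamma\Theta)(y,t-R^2)\,dy\le\log2+C+C_{\delta,\varrho}R\le C .
\end{equation}

\emph{Step 3: conclusion.} Let $L\ge1$, and require also $Lr_0\le\varrho$. By \eqref{logbound} and the lower bound in (T4),
\[
R^{-d}\int_{B_{LR}}\Psi(y,t-R^2)\,dy\le C_L .
\]
As $0\le u-c\le3$ there, the concavity of the logarithm gives $(u-c)^2\le9\Psi/\log(1+3/\delta)$. Moreover, $\omega_R\le R^{-d}$ and $\int_{|y|>LR}\omega_R\le C/L$. Using \eqref{Y} and \eqref{weight} to move the center from $Y$ to $X_R$, we conclude that
\[
M(z,R,c)\le\frac{C_L}{\log(1+3/\delta)}+\frac CL .
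\]
Choose $L$ and then $\delta$, both independent of $\mathcal N$, so that the right-hand side is at most $\ve$. The restrictions on $r_0$ do not involve $z$, $c$ or $i$. This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $c_-\le c_+$ be the essential lower and upper limits of $u$ at $z_0$. Given $\ve>0$, take $\delta$ from Lemma \ref{lem:log}. Choose $\mathcal N$ so that $c_--\delta/2\le u\le c_++\delta/2$ a.e.\ in $\mathcal N$, and let $r_0$ be the corresponding radius. There are good points $z_n\to z_0$ with $u(z_n)\le c_-+\delta/2$. The function $M(\cdot,r_0,c)$ is continuous, because $u\in C(I;L^2)$. Hence
\[
M(z_0,r_0,c_--\delta/2)\le\ve .
\]
The function $-u$ solves \eqref{feedback} with $-\sigma$, $-F$ and the same $\vb$, so it has the same paths and constants. This gives $M(z_0,r_0,c_++\delta/2)\le\ve$. The two bounds imply $(c_+-c_-)^2\le C\ve$. Since $\ve$ and $z_0$ were arbitrary, $u$ has a continuous representative on $\overline\Omega\times I$.

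We return to the original variables and fix $q\ge2$ and $t_0\in I$. By continuity we can choose $u_0\in C^\infty(\overline\Omega)$, and then an open interval $I_0\ni t_0$, such that
\[
\omega:=\|u-u_0\|_{L^\infty(\Omega\times I_0)}+|I_0|^{1/2}\|\nabla u_0\|_\infty
\]
is as small as we like. For $\chi\in C_c^\infty(I_0)$ and $\qb=\nabla(\chi u)$ we have
\[
(\chi u)_t=\dive\big(\nabla(\chi u)+\chi F-(u-u_0)\PP(\sigma\qb)\big)+\chi'u-\nabla u_0\cdot\PP(\sigma\qb).
\]
By (T1) and (T2), this can be written as $\qb=\qb_0+\mathcal L\qb$. Here $\qb_0\in L^q$ is generated by the bounded terms $\chi F$ and $\chi'u$. The linear operator $\mathcal L$ has norm at most $C_q\omega\le1/2$ on both $L^2$ and $L^q$. Therefore $\qb=\sum_{n\ge0}\mathcal L^n\qb_0\in L^q$. Now (T1) gives $\chi\vb\in L^q$, and (T2) gives the H\"older continuity of $u$.
\end{proof}

\paragraph{Regularity of stationary controls.}
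To apply Theorem \ref{thm:reg} we need a bounded adjoint state. We assume:

\medskip\noindent{\bf (H4)} $\vp_Q\in L^\infty(Q)$, and $\G^*$ is bounded from $H^d$ to $L^{q_0}(\Omega)$ for some $q_0\in(d,\infty)$.

\medskip\noindent
By Young's convolution inequality, the condition on $\G^*$ holds if $k(|\cdot|)\in W^{1,s}_{\rm loc}(\RR^d)$ for some $s>2d/(d+2)$. For $d=3$ this covers the Newton kernel as well as Gaussians and mollifiers.

\begin{lemma}\label{lem:bounded}
Assume {\rm(H1)--(H4)} and let $\vb\in\U$. The adjoint state $p$ is bounded on $\Omega\times(0,T-\tau)$ for every $\tau\in(0,T)$. It is bounded on $Q$ if $\vp_\Omega\in L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration, in which $\vb$ does not appear. The right-hand side of \eqref{adj} is $g_1-m'(\vp)\nabla w\cdot\nabla p$, with $g_1\in L^2(0,T;L^{q_0}(\Omega))$. For $\kappa\ge1$ put
\[
z_n=\big(p-\kappa(2-2^{-n})\big)^+,\quad t_n=T-\tau(1-2^{-n}),\quad
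Y_n=\sup_{t\le t_n}\|z_n\|_H^2+\int_0^{t_n}\|z_n\|_V^2 .
\]
Then $Y_0$ is bounded independently of $\kappa$. We apply \eqref{energy} with a cutoff in time and absorb the term containing $\nabla w$. Put $\nu=2/d-2/q_0>0$. Since $z_n\ge2^{-n-1}\kappa$ wherever $z_{n+1}>0$, we obtain
\[
Y_{n+1}\le C\int_0^{t_n}\!\!\int_\Omega\big(2^nz_{n+1}^2+|g_1|z_{n+1}\big)\le C^{n+1}\kappa^{-\nu}\int_0^{t_n}\!\!\int_\Omega(1+|g_1|)z_n^{2+\nu}.
\]
The last integral is at most $C\|z_n\|^{2+\nu}_{L^{s_1}(0,t_n;L^{s_2})}$, where $s_1=2(2+\nu)$ and $s_2=(2+\nu)q_0/(q_0-1)$. As $2/s_1+d/s_2=d/2$, the parabolic Sobolev inequality gives $Y_{n+1}\le C^{n+1}\kappa^{-\nu}Y_n^{1+\nu/2}$. For large $\kappa$ it follows that $Y_n\to0$, that is, $p\le2\kappa$ for $t\le T-\tau$. The same argument applies to $-p$. If $p(T)$ is bounded, we take $\kappa\ge\|p(T)\|_\infty$ and $t_n=T$, and no cutoff is needed.
\end{proof}

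We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)} and $\beta_3>0$. Let $\Uad$ be $\U$ or a closed ball of $\U$ centered at the origin. Let $\bar\vb$ be a stationary control, for instance an optimal one, with state $\bar\vp$ and adjoint state $p$.
\begin{enumerate}
\item[\rm(i)] For every compact interval $I'\subset(0,T)$, all $\alpha<1$ and all $q<\infty$,
\[
\bar\vb,\ \bar\vp,\ \nabla p\in C^{\alpha,\alpha/2}(\overline\Omega\times I'),\qquad\nabla\bar\vb,\ \nabla\bar\vp,\ \nabla^2p,\ p_t\in L^q(\Omega\times I').
\]
\item[\rm(ii)] Suppose that $\vp_Q\in C^\infty(\overline\Omega\times(0,T))$, and that $k(|\cdot|)$ is smooth or, for $d=3$, is the Newton kernel. Then $\bar\vb$, $\bar\vp$ and $p$ belong to $C^\infty(\overline\Omega\times(0,T))$.
\item[\rm(iii)] If $\vp_0$ and $\vp_\Omega$ are Lipschitz continuous, then $\bar\vb,\nabla\bar\vp,\nabla p\in L^q(Q)^d$ for all $q<\infty$.
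\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{VI}, $\bar\vb=-\lambda\PP(\bar\vp\nabla p)$ for some constant $\lambda\in[0,1/\beta_3]$. By Lemma \ref{lem:bounded}, $p\bar\vp\in V$ for a.e.\ $t$. Since $\PP$ annihilates gradients,
\begin{equation}\label{law}
\bar\vb=-\lambda\PP(\bar\vp\nabla p)=\PP(\lambda p\nabla\bar\vp).
\end{equation}
Theorem \ref{thm:reg} applies on every interval $(0,T-\tau)$, with $u=\bar\vp$, $\sigma=\lambda p$ and $F=N(\bar\vp)$. It gives the assertions on $\bar\vp$, and shows that $\bar\vb\in L^q$ locally in time for every $q<\infty$.

The adjoint equation can be written as
\[
-p_t=\dive(\nabla p+p\bar\vb)+g,\qquad g=\beta_1(\bar\vp-\vp_Q)-\B\nabla p .
\]
Suppose that $\nabla p\in L^s$ locally in time, as is the case for $s=2$. Then the same holds for $g$. For $\chi\in C_c^\infty(0,T)$, (T2) shows that $\chi p$ is the sum of a function in $W^{2,1}_s$ and a function whose gradient lies in every $L^q$. Hence $\nabla p\in L^{s'}$ locally in time for all finite $s'$ with $1/s'>1/s-1/(d+2)$. After finitely many steps we reach every finite exponent. Then $-p_t-\Delta p=\bar\vb\cdot\nabla p+g$ lies locally in every $L^q$. The assertions on $p$ follow from (T2) and the parabolic embedding theorem.

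Let $\mathcal H^n$ be the class of functions that lie in $C^{s,s/2}(\overline\Omega\times I')$ for all $s<n$ and all $I'$. By interpolation, this is equivalent to lying in $L^\infty(I';C^s)\cap C^{s/2}(I';C^\epsilon)$ for all such $s$ and $I'$, with some $\epsilon=\epsilon(s)>0$. So $\mathcal H^n$ is preserved by any operator in $x$ that is bounded on all spaces $C^s(\overline\Omega)$ of noninteger order. The assertions on $\bar\vb$ now follow from (T1) and the first equality in \eqref{law}.

(ii) For these kernels $\G$ and $\G^*$ are bounded on $C^s(\overline\Omega)$ for all noninteger $s>0$. In the Newtonian case this is the classical regularity of volume potentials in a smooth domain. Suppose that $\bar\vp\in\mathcal H^n$ and $p\in\mathcal H^{n+1}$, which holds for $n=1$ by (i). Then $\bar\vb$, $N(\bar\vp)-\bar\vp\bar\vb$ and $\bar\vb\cdot\nabla p+g$ lie in $\mathcal H^n$. The Schauder estimates for the conormal problem \cite{LSU,Li} give $\bar\vp\in\mathcal H^{n+1}$ and $p\in\mathcal H^{n+2}$. We conclude by induction.

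(iii) Now $p\in L^\infty(Q)$. For $t<0$ we extend the solution of \eqref{feedback} by $u=\vp_0$, $F=-\nabla\vp_0$ and $\sigma=0$. For $t>T$ we extend it by the Neumann heat flow, with $F=0$ and $\sigma=0$. Theorem \ref{thm:reg} then applies with $I'=[0,T]$. It gives the assertions on $\bar\vb$ and $\nabla\bar\vp$, and shows that $p(T)\in C^\alpha(\overline\Omega)$ for all $\alpha<1$. The backward Neumann heat flow $p^0$ of $p(T)$ satisfies $|\nabla p^0|\le C_\alpha(T-t)^{(\alpha-1)/2}$, so $\nabla p^0$ lies in every $L^q(Q)$. The iteration in (i), with $p-p^0$ in place of $\chi p$, finishes the proof.
\end{proof}

\begin{remark}
In case (ii), the boundedness and the weak differentiability in space and time required in \eqref{RSspace} hold automatically on compact subintervals of $(0,T)$. This is so even if $\vp_0$ is the indicator function of a set and $\vp_\Omega$ is only in $L^2(\Omega)$. On the wall the optimal flow satisfies $\bar\vb\cdot\mathbf n=0$; we make no claim that it vanishes there.
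\end{remark}

\paragraph{Second-order optimality conditions.}
Let $\Uad=\U$, and let $\bar\vb$ be stationary, in the situation of Theorem \ref{thm:main}(iii). Let $\bar w$ be given by \eqref{s2} with $\vp=\bar\vp$. For $\hb\in\U$ the linearized system is
\begin{equation}\label{lin}
\xi_t=\dive\big(\nabla\xi+m'(\bar\vp)\xi\nabla\bar w+m(\bar\vp)\G\xi-\xi\bar\vb-\bar\vp\hb\big),\qquad\xi(0)=0 .
\end{equation}
Since $\Y\subset L^{2+4/d}(Q)$ and $\bar\vb\in L^{d+2}(Q)^d$, we have $\xi\bar\vb\in L^2(Q)^d$ for every $\xi\in\Y$. By \eqref{cancel}, the energy estimate holds for \eqref{lin}. So there is at most one solution in $H^1(0,T;V^*)\cap L^2(0,T;V)$. Its existence is part of the next proof. Put
\[
\mathcal Q(\hb)=\beta_1\|\xi\|^2_{L^2(Q)}+\beta_2\|\xi(T)\|_H^2+\beta_3\|\hb\|_\U^2+2\int_Q\xi\big(\hb+\xi\nabla\bar w-m'(\bar\vp)\G\xi\big)\cdot\nabla p .
\]

\begin{corollary}\label{cor:second}
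If $\bar\vb$ is locally optimal, then $\mathcal Q\ge0$ on $\U$. Moreover, $\mathcal Q(\hb)>0$ for all $\hb\ne0$ if and only if there is $c>0$ such that
\[
j(\bar\vb+\hb)\ge j(\bar\vb)+c\|\hb\|_\U^2\qquad\text{whenever }\|\hb\|_\U\le c .
\]
\end{corollary}

\begin{proof}
We follow the usual argument by weak compactness; see, e.g., \cite{CT}. Let $\hb_n\rightharpoonup\hb$ in $\U$ and $\tau_n\downarrow0$. Let $\psi_n$ and $\rb_n$ be the functions in \eqref{diff} for the increment $\tau_n\hb_n$. Then $\rb_n/\tau_n$ is bounded in $L^2(Q)^d$, and $\xi_n=\psi_n/\tau_n$ is bounded in $H^1(0,T;V^*)\cap L^2(0,T;V)$. Also $\psi_n\rb_n/\tau_n\rightharpoonup0$ in $L^2(Q)^d$. Hence $\xi_n$ converges weakly to a solution $\xi$ of \eqref{lin}, and strongly in $L^s(Q)$ for $s<2+4/d$. By Theorem \ref{thm:main}(iii),
\[
\xi_n\nabla p\to\xi\nabla p,\qquad\rb_n/\tau_n\rightharpoonup\hb+\xi\nabla\bar w-m'(\bar\vp)\G\xi\qquad\text{in }L^2(Q)^d .
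\]
The linear term in \eqref{expand} vanishes by stationarity. Therefore
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\frac2{\tau_n^2}\big(j(\bar\vb+\tau_n\hb_n)-j(\bar\vb)\big)\ge\mathcal Q(\hb)+\beta_3\Big(\liminf_{n\to\infty}\|\hb_n\|_\U^2-\|\hb\|_\U^2\Big).
\end{equation}

If $\hb_n=\hb$ for all $n$, then $\rb_n/\tau_n$ converges strongly, and so $\psi_n\rb_n/\tau_n\to0$ strongly. The energy estimate gives $\xi_n\to\xi$ in $\Y$, and the quotient in \eqref{liminf} tends to $\mathcal Q(\hb)$. This proves the first assertion, and shows that quadratic growth implies the positivity of $\mathcal Q$.

If quadratic growth fails, there are $\tau_n\downarrow0$ and unit vectors $\hb_n\rightharpoonup\hb$ for which the left-hand side of \eqref{liminf} is at most zero. Then $\mathcal Q(\hb)+\beta_3(1-\|\hb\|_\U^2)\le0$. This forces $\hb\ne0$ and $\mathcal Q(\hb)\le0$.
\end{proof}

\end{document}
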